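\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{EXACT TRANSPORT EXPONENTS OF PSEUDOCHAOS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Periodic Lorentz gases of slits or rectangles are basic models of pseudochaos.
We study the displacement moments of a bundle of trajectories that fills an
interval of angles. For scatterers of rational size we prove that
$\langle y^{2m}\rangle\sim\mathcal D_m t^{\mu(m)}$ with a constant prefactor,
and we obtain $\mu(m)$ from an eigenvalue problem for continued fractions. The
exponents satisfy $2m-1<\mu(m)<2m$. For scatterers of any size, the upper and
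lower exponents differ from $2m-1$ by a quantity that vanishes as
$m\to\infty$. For half-size scatterers we prove $1.4<\mu(1)<1.6$ (slits) and
$1.6<\mu(1)<1.8$ (squares), and we find the asymptotics of $\mu(m)-(2m-1)$.
These results replace the heuristic law $\mu(m)\approx1.8\,m$ of Zaslavsky and
Edelman.
\end{abstract}

\section{Introduction}

A tracer or a magnetic field line that winds around a surface of high genus can
spread in a seemingly random way, even though its Lyapunov exponent vanishes.
Zaslavsky and Edelman \cite{ZE1,ZE} called this behavior pseudochaos and modeled
it by billiards among periodic slits or squares. From the typical growth of
continued fractions and a fractional kinetic equation, they predicted that the
moments of a bundle of trajectories grow as $t^{\mu(m)}$, with a log-periodic
modulation. They obtained $\mu(m)\approx m\mu(1)$ and $\mu(1)\approx1.8$ for
both shapes. Their simulations for squares gave $1.7$, $3.5$, $5.5$, $7.4$ for
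$m=1,\dots,4$, and they noted the small departures from linearity.

The gas of rectangles is now known as the periodic wind-tree model, and much has
been proved about its individual trajectories. Following Zorich \cite{Zo} and
Forni \cite{Fo}, Delecroix, Hubert and Leli\`evre \cite{DHL} showed that the
diffusion rate is $2/3$ in almost every direction (see also \cite{CE,Ba}).
Crovisier, Hubert, Lanneau and Pardo \cite{CHLP} showed that, for rational
sizes, every rate in $[0,1]$ occurs in some direction. Self-similar directions
are studied in \cite{ACRT}. These theorems do not determine the moments of a
bundle, to which rare directions contribute heavily. Such moments have been
studied in related billiards by simulations and scaling arguments
\cite{SL,RA,Vo}, which point to the role of ballistic flights and often fit the
exponents by two straight lines. We know of no earlier proof that $\mu(m)$
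exists.

In this paper we derive the exponents from the dynamics. Section 2 describes the
billiards and states the results. Section 3 treats arbitrary sizes. Sections 4
and 5 give the exact asymptotics for rational sizes, and Sections 6 and 7
evaluate the exponents for two particular gases. No simulations are used.

\section{BILLIARDS, SURFACES, AND TRANSPORT EXPONENTS}

Center an axis-parallel $\ell_x\times\ell_y$ rectangle at each point of $\Z^2$,
where $0<\ell_x<1$ and $0\le\ell_y<1$. The case $\ell_y=0$ is the gas of slits.
A particle moves with unit speed and reflects elastically. Its initial position
is uniform in the free part of a cell, and its initial angle is uniform in an
interval $J$ of positive length. For an integer $m\ge1$ put
\begin{equation}
M_m(t)=\big\langle (y(t)-y(0))^{2m}\big\rangle .
\end{equation}
Let $\mu_-(m)$ and $\mu_+(m)$ be the lower and upper limits of
$\ln M_m(t)/\ln t$ as $t\to\infty$.

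\begin{theorem}\label{T1}
For all sizes $\ell_x,\ell_y$ and every interval $J$,
\[
2m-1\le\mu_-(m)\le\mu_+(m)<2m,\qquad
\lim_{m\to\infty}\big[\mu_+(m)-(2m-1)\big]=0 .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\ell_x,\ell_y$ be rational. For every $m\ge1$ there is an exponent
$\mu(m)$, independent of $J$, such that
\begin{equation}\label{main}
M_m(t)=\mathcal D_m(J)\,t^{\mu(m)}(1+o(1)),\qquad 0<\mathcal D_m(J)<\infty .
\end{equation}
It satisfies $2m-1<\mu(m)<2m$. The number $\mu(m)+2$ is the largest real $s$
for which the compact operator $\cL_s$ in \eqref{L} has the eigenvalue $1$.
\end{theorem}

\begin{theorem}\label{T3}
For slits of length $1/2$ and for squares of side $1/2$,
\[
\begin{array}{lll}
\text{slits:}& 1.4<\mu(1)<1.6,& \mu(m)=2m-1+(1+o(1))(1/2)^m,\\
\text{squares:}& 1.6<\mu(1)<1.8,& \mu(m)=2m-1+(1+o(1))(3/4)^m,
\end{array}
\]
where $o(1)$ refers to $m\to\infty$.
\end{theorem}

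We use the standard unfolding (compare \cite{DHL}). Take two sheets, $+$ and
$-$, each a unit torus with the scatterer cut out. On each sheet glue the left
side of the scatterer to its right side. Glue the bottom side to the top side on
the other sheet. This gives a compact translation surface $X$ on which
trajectories are straight lines. The physical coordinate $y$ becomes a
multivalued Lipschitz function on $X$. On the sheet $\pm$, its differential is
$\pm$ that of the flat vertical coordinate.

Let $\iota$ be the translation that exchanges the sheets, and let
$V\subset H^1(X;\R)$ consist of the classes that are odd under $\iota$. The
genera of $X$ and $X/\iota$ are $2$ and $1$ for slits, and $3$ and $2$ for
rectangles. Hence $\dim V=2$. The class $\eta=[dy]$ belongs to $V$. Being odd,
it is symplectically orthogonal to the differentials of the flat coordinates. By
the symmetry $\iota$, the initial point may be taken uniform on all of $X$.

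The surface is covered by horizontal and vertical cylinders of periodic orbits:
\[
\begin{array}{l|cccc}
\text{core curve}&h_\pm&h'_\pm&v_\pm&v'\\ \hline
\text{direction}&\text{horizontal}&\text{horizontal}&\text{vertical}&\text{vertical}\\
\text{length}&1&1-\ell_x&1&2(1-\ell_y)\\
\text{width}&1-\ell_y&\ell_y&1-\ell_x&\ell_x
\end{array}
\]
Here $h_\pm,v_\pm$ are the free corridors on the two sheets, and $h'_\pm$ are
absent for slits. The intersection numbers of $h_+,h_-,h'_+$ with
$(v_+,v_-,v')$ are $(1,0,1)$, $(0,1,1)$, $(1,0,0)$. Therefore the cores span
$H_1(X;\R)$. The classes $h=h_+-h_-$ and $v=v_+-v_-$ form a basis of the odd
homology, which is dual to $V$. Intersecting with this basis gives
$h'_+-h'_-=h$. Also $\eta(v_+)=1$, so $\eta\ne0$.

Suppose that the sizes are rational. For suitable integers $n>0$, the shears
$\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$ are derivatives of
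affine maps $f_h,f_v$ of $X$ that commute with $\iota$. Such a map twists each
cylinder in its direction $n\cdot\text{width}/\text{length}$ times. Thus $f_h$
fixes $h$, $f_v$ fixes $v$, and
\begin{equation}\label{twist}
f_hv=v+n\Big(1-\ell_y+\frac{\ell_y}{1-\ell_x}\Big)h,\qquad
f_vh=h+n(1-\ell_x)v .
\end{equation}
Below, $c$ and $C$ denote positive constants that may change from line to line.

\section{SCATTERERS OF ARBITRARY SIZE}

Let $g_\tau=\operatorname{diag}(e^\tau,e^{-\tau})$,
$n_\sigma=\left(\begin{smallmatrix}1&\sigma\\0&1\end{smallmatrix}\right)$, and
let $r_\theta$ be a rotation. These matrices act on the stratum of surfaces with
the same area and cone angles as $X$. We need three known results.

\begin{enumerate}
\item[(a)] (Chaika and Eskin \cite{CE}.) For every $X$ and almost every
$\theta$, the orbit $g_\tau r_\theta X$, $\tau\ge0$, equidistributes to a
measure whose support is the closure of $SL_2(\R)X$.
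\item[(b)] (Forni \cite[Section 2]{Fo}.) Let a class be symplectically
orthogonal to the differentials of the flat coordinates. The logarithmic
derivative of its Hodge norm along $g_\tau$ is at most $1$. On a compact set $K$
of the stratum it is at most $1-\delta$, with $\delta=\delta(K)\in(0,1)$.
\item[(c)] (Eskin and Masur \cite{EM}, Athreya \cite{At}.) Fix
$\epsilon\in(0,1)$. For each large $\tau$ there are a constant $b>0$ and a
continuous proper function $U\ge0$ on the stratum such that
\[
\int_0^{2\pi}U(g_\tau r_\theta Y)\,d\theta\le Ce^{-(1-\epsilon)\tau}U(Y)+b
\]
for all $Y$, and $U(gY)\le CU(Y)$ for $g$ in a fixed bounded set. The constants
$C$ do not depend on $\tau$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Lower bound.} By (a), choose $\theta$ so that the vertical direction of
$r_\theta X$ is interior to $J$ and $g_\tau r_\theta X$ accumulates at
$r_{\pi/4}X$. The cylinders of Section 2 persist near $r_{\pi/4}X$. They span
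homology, so $\eta$ is nonzero on one of them. Viewed on $X$, their directions
tend to the chosen direction as $\tau\to\infty$. Thus $X$ has a cylinder with
nonzero drift whose direction is interior to $J$.

For angles within $c/t$ of that direction, a fixed fraction of the cylinder
stays inside it up to time $t$ and is displaced by at least $ct-C$. Hence
$M_m(t)\ge ct^{2m-1}$ for large $t$. This last step is the usual ballistic
estimate (compare \cite{SL}).

\emph{Upper bound.} We first bound the set of directions that rarely visit a
compact set, by the method of \cite{AAE}. Consider the directions $(-\sigma,1)$
with $|\sigma|\le1$, which are vertical on $n_\sigma X$. The others are treated
by rotating $X$.

Take $\tau$ large with $e^{2\tau}$ an integer, and divide $[-1,1]$ into nested
intervals of length $e^{-2j\tau}$. Let $U_j(\sigma)$ be the value of
$U(g_{j\tau}n_{\sigma_j}X)$, where $\sigma_j$ is the left end of the interval of
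level $j$ that contains $\sigma$. The matrices $g_\tau n_{\tan\theta}$ and
$g_\tau r_\theta$, $|\theta|\le\pi/4$, differ by a bounded left factor, for the
appropriate sense of rotation. So (c) shows, after enlarging $b$, that the mean
of $U_{j+1}$ on an interval of level $j$ is at most $\lambda U_j+b$, where
$\lambda=Ce^{-(1-\epsilon)\tau}<1$.

The mean of $U_{j+1}+b$ is therefore at most $2(U_j+b)$ in all cases, and at
most $2\lambda(U_j+b)$ when $U_j>2b/\lambda$. Let $N_n$ count the indices $j<n$
of the latter kind. Then $(U_n+b)2^{-n}\lambda^{-N_n}$ is a supermartingale, and
for large $\tau$
\[
\big|\{\sigma:N_n>(1-\epsilon)n\}\big|\le C2^n\lambda^{(1-\epsilon)n}
\le Ce^{-(1-3\epsilon)n\tau}.
\]
Take $n=\lfloor\ln t/\tau\rfloor$. There is a compact set $K$ such that, for
large $t$ and for $\sigma$ outside a set of measure $Ct^{-1+3\epsilon}$, the
orbit $g_{\tau'}n_\sigma X$, $0\le\tau'\le\ln t$, spends a time at least
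$(\epsilon/2)\ln t$ in $K$.

For such $\sigma$ we close up the trajectory, as in \cite{AF}. Let $\tau'$ be
the first instant at which the time spent in $K$ reaches $(\epsilon/4)\ln t$.
Then $Y=g_{\tau'}n_\sigma X\in K$ and $e^{\tau'}\le t^{1-\epsilon/4}$. By (b),
the Hodge norm of $\eta$ on $Y$ is at most $Ce^{\tau'}t^{-\delta\epsilon/4}$.

A trajectory of duration $t$ has length at most $Cte^{-\tau'}$ on $Y$. Close it
by a path of bounded length on $Y$, which has length at most $Ce^{\tau'}$ on
$X$. On $K$, the value of a class on a loop is at most a constant times its
Hodge norm times the length of the loop. Consequently
\[
|y(t)-y(0)|\le Ct^{1-\delta\epsilon/4}+Ce^{\tau'}\le Ct^{1-\delta\epsilon/4}.
\]
For the exceptional $\sigma$ we use $|y(t)-y(0)|\le t$. This gives
\[
\mu_+(m)\le\max\{2m(1-\delta\epsilon/4),\ 2m-1+3\epsilon\}.
\]
Since $\epsilon$ is arbitrary and $\delta$ does not depend on $m$, the theorem
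follows.
\end{proof}

\section{CONTINUED FRACTIONS AND THE CRITICAL EXPONENT}

From now on the sizes are rational, so $X$ is tiled by squares. As in \cite{ZE},
directions are described by continued fractions. We shall sum over all of them,
each with a weight determined by the surface. The coding is that of \cite{MMY}.

For a word $w=a_1\dots a_n$ of positive integers put
\[
B_a=\begin{pmatrix}0&1\\1&a\end{pmatrix},\qquad
B_w=B_{a_1}\cdots B_{a_n}=\begin{pmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{pmatrix},
\]
and write $p_w=p_n$, $q_w=q_n$. Let $I_w\subset(0,1)$ be the interval of numbers
whose continued fraction begins with $w$. We have $|I_w|\le q_w^{-2}$,
$q_wq_{w'}\le q_{ww'}\le2q_wq_{w'}$, and $q_{n+2}\ge2q_n$. The matrix $B_w$ maps
the cone $\Omega=\{0<u_1<u_2\}$ onto the cone of slopes $u_1/u_2\in I_w$.

The $GL_2(\Z)$-orbit $\cO$ of the pair $(X,\iota)$ is finite up to isomorphism.
For $Y\in\cO$ let $Ya\in\cO$ represent $B_a^{-1}Y$. Fix an affine map $Ya\to Y$
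that has derivative $B_a$ and respects the involutions. Composing these maps and
pulling back gives linear maps $\rho(w):V(Y)\to V(Yw)$, whose dependence on $Y$
we suppress.

A \emph{primitive} of $\xi\in V(Y)$ is a multivalued Lipschitz function with
periods $\xi$. Let $\|\xi\|$ be the infimum of the Lipschitz constants of the
primitives. This is a norm, and
\begin{equation}\label{rho}
\|\rho(w)^{\pm1}\|\le\|B_w\|\le2q_w .
\end{equation}
On each $Y$ fix primitives $y_\xi$ that depend linearly on $\xi$. For
$u\in\R^2$ let
\[
\Phi(Y,\xi;u)=\text{the mean over $z\in Y$ of }
\big(y_\xi(z+u)-y_\xi(z)\big)^{2m},
\]
where the increment is taken along the straight segment. Two primitives of one
class differ by a bounded function, so their choice does not affect
\eqref{main}.

\begin{lemma}\label{connect}
There is a finite set $\mathcal W$ of words with the following property. For all
$Y,Y'\in\cO$, $\xi\in V(Y)$ and every seminorm $N$ on $V(Y')$, some
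$w\in\mathcal W$ satisfies $Yw=Y'$ and
$N(\rho(w)\xi)\ge c\|\xi\|\max_{\|\xi'\|=1}N(\xi')$.
\end{lemma}

\begin{proof}
The $B_a$ generate $GL_2(\Z)$ and permute the finite set $\cO$. Hence the graph
with edges $Y\to Ya$ is strongly connected. Its directed loops at $X$ generate a
group of affine maps whose derivatives fill the stabilizer of $(X,\iota)$. Only
finitely many affine maps have derivative $1$, so this group contains nontrivial
powers of $f_h$ and $f_v$. By \eqref{twist} it preserves no line in $V$.

Thus, for $\xi\ne0$, the vectors $\rho(w)\xi$ with $Yw=Y'$ span $V(Y')$. By
compactness of the unit circle, finitely many words provide, for every unit
$\xi$, two such vectors with determinant bounded away from zero. One of the two
satisfies the inequality.
\end{proof}

For $s>2m+1$ introduce the partition functions
\begin{equation}
Z_n(s;Y,\xi)=\sum_{|w|=n}q_w^{-s}\|\rho(w)\xi\|^{2m},\qquad
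Z_n(s)=\max_{Y,\ \|\xi\|=1}Z_n(s;Y,\xi).
\end{equation}
They are finite by \eqref{rho}. They bound the moments from below as follows.

\begin{lemma}\label{lower}
Uniformly for $2m+1<s<2m+2$,
\[
\int_\Omega\Phi(Y,\xi;u)\,u_2^{-s}\,du\ge c\sum_{n\ge0}Z_n(s;Y,\xi).
\]
\end{lemma}

\begin{proof}
Every surface of $\cO$ has two cylinders, the images of $h_+$ and $v_+$, whose
periods are coordinates on $V$. Apply a high power of an affine shear that
commutes with $\iota$ and fixes a rational direction inside $\Omega$. We may
then assume that the holonomy vectors of both cores lie in $\Omega$.

Given $w$, put $\xi'=\rho(w)\xi$. On $Yw$ one of these two cores, $\gamma$, with
holonomy $e$, has $|\xi'(\gamma)|\ge c\|\xi'\|$. On $Y$ its cylinder has length
comparable to $q_w$ and width at least $c/q_w$. For $|u-e|<\delta$ write
$B_wu=\beta B_we+u^\perp$, with $u^\perp$ orthogonal to $B_we$. Then
$\beta=1+O(\delta)$. Since $|\det B_w|=1$, also $|u^\perp|\le C\delta/q_w$.

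Along each closed orbit of the cylinder, the mean increment of $y_\xi$ over the
vector $\beta B_we$ is exactly $\beta\xi'(\gamma)$. For small $\delta$ and $z$
in the middle half of the cylinder, the further step $u^\perp$ stays in the
cylinder. By \eqref{rho} it changes $y_\xi$ by at most
$C\delta\|\xi\|/q_w\le C\delta\|\xi'\|$. Fix $\delta$ small. Jensen's inequality
gives $\Phi(Y,\xi;B_wu)\ge c\|\xi'\|^{2m}$ on the disc $|u-e|<\delta$.

The image of this disc under $B_w$ has area $\pi\delta^2$. Its points have slope
in $I_w$ and second coordinate comparable to $q_w$. Since $q_{n+2}\ge2q_n$, the
images overlap with bounded multiplicity, and we may sum over $w$.
\end{proof}

\begin{lemma}\label{pressure}
For $s>2m+1$ the limit $P(s)=\lim n^{-1}\ln Z_n(s)$ exists. Locally uniformly
in $s$,
\begin{equation}\label{gibbs}
c\,e^{nP(s)}\|\xi\|^{2m}\le Z_n(s;Y,\xi)\le C\,e^{nP(s)}\|\xi\|^{2m}.
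\end{equation}
The function $P$ is convex and strictly decreasing. It has a zero $s_m$ with
$2m+1<s_m<2m+2$.
\end{lemma}

\begin{proof}
The first part follows the usual argument for irreducible matrix products
\cite{Fe}. Clearly $Z_{n+k}(s;Y,\xi)\le Z_n(s;Y,\xi)Z_k(s)$. Apply Lemma
\ref{connect} to the norm $Z_n(s;Y',\cdot)^{1/2m}$, where $Y'$ realizes
$Z_n(s)$. For some bounded $k$,
\[
cZ_n(s)\|\xi\|^{2m}\le Z_{n+k}(s;Y,\xi)\le CZ_n(s;Y,\xi).
\]
It follows that $cZ_nZ_k\le Z_{n+k}\le Z_nZ_k$ for all $n,k$. This gives the
limit and \eqref{gibbs}. Convexity follows from H\"older's inequality. Strict
monotonicity holds because $q_w$ grows at least exponentially in $|w|$.

By Theorem \ref{T1}, the integral in Lemma \ref{lower} with $(Y,\xi)=(X,\eta)$
converges at infinity for some $s<2m+2$. It converges at the origin because
$\Phi\le C|u|^{2m}$. Hence $P(s)<0$ for this $s$.

It remains to show that $P(s)\ge0$ near $2m+1$, which we do by joining long
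flights one after another. Let $n$ be the integer in the definition of $f_v$,
and let $a$ be a multiple of $n$. The closed geodesic $f_v^{a/n}h_+$ has
holonomy $(1,a)$ on $X$, hence length $1$ on $Xa$. By \eqref{twist}, for
$\xi\in V(X)$,
\[
\|\rho(a)\xi\|\ge|\xi(h_+)+a(1-\ell_x)\xi(v_+)| .
\]
For any $(Y,\xi)$, Lemma \ref{connect} selects $w\in\mathcal W$ with $Yw=X$ and
$|(\rho(w)\xi)(v_+)|\ge c\|\xi\|$. Then $\|\rho(wa)\xi\|\ge ca\|\xi\|$ for all
multiples $a$ of $n$ above a fixed $a_0$.

Concatenate $k$ such blocks $wa$. Each $w$ is determined by the preceding
letters, so different choices of the letters $a$ give different words. Their
contribution to $\sum_jZ_j(s)$ is at least
\[
\Big(c\sum_{a\ge a_0,\ n\mid a}a^{2m-s}\Big)^k,
\]
with $c$ independent of $s\in(2m+1,2m+2)$. The bracket tends to infinity as
$s\downarrow2m+1$. Thus $\sum_jZ_j(s)$ diverges for some $s>2m+1$, and
$P(s)\ge0$ there.
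\end{proof}

We define
\begin{equation}
\mu=\mu(m)=s_m-2 ,
\end{equation}
so that $2m-1<\mu<2m$. The strict inequality on the left gives an upper bound
with no logarithmic loss. Let $D(\alpha,T)$ be the supremum of
$|y_\xi(z+\tau(\alpha,1))-y_\xi(z)|$ over $z\in Y$ and $0\le\tau\le T$.

\begin{lemma}\label{upper}
For $T\ge1$ we have $\int_0^1D(\alpha,T)^{2m}d\alpha\le C\|\xi\|^{2m}T^\mu$.
\end{lemma}

\begin{proof}
Let $w_k$ consist of the first $k$ partial quotients of $\alpha$, and put
$N_k=\|\rho(w_k)\xi\|$. Let $y_k$ be the chosen primitive of $\rho(w_k)\xi$,
transported to $Y$. On $Yw_{k+1}$ both $y_k$ and $y_{k+1}$ have Lipschitz
constants at most $Ca_{k+1}N_k$. Their difference is single-valued, so its
oscillation is at most $Ca_{k+1}N_k$. If $q_n\le T<q_{n+1}$, the segment has
length at most $2T/q_n$ on $Yw_n$. Telescoping, as in \cite{Zo}, gives
\begin{equation}\label{tele}
D(\alpha,T)\le C\sum_{k:\ q_k\le T}N_k\min(a_{k+1},T/q_k).
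\end{equation}

Consider a finite set of words none of which is a prefix of another. Extend them
in all ways to a common length and use \eqref{gibbs} at $s=s_m$. This shows that
the sum of $q_w^{-s_m}\|\rho(w)\xi\|^{2m}$ over the set is at most
$C\|\xi\|^{2m}$. The words with $2^j\le q_w<2^{j+1}$ form at most two such sets.

We have $|I_{wa}|\le(aq_w)^{-2}$, and
$\sum_aa^{-2}\min(a,A)^{2m}\le CA^{2m-1}$ for $A\ge1$. At most two terms of
\eqref{tele} have $2^j\le q_k<2^{j+1}$. The integral of the $2m$-th power of
their sum is therefore at most
\[
C\|\xi\|^{2m}2^{j\mu}(T/2^j)^{2m-1}=C\|\xi\|^{2m}T^\mu(2^j/T)^{\mu-2m+1}.
\]
Since $\mu>2m-1$, Minkowski's inequality and summation over $2^j\le T$ complete
the proof.
\end{proof}

\section{MOMENTS AND THE ABSENCE OF LOG-PERIODICITY}

A log-periodic factor in the leading term would correspond to nonreal poles of a
Mellin transform on the line $\re s=s_m$. We prove Theorem \ref{T2} by
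continuing this transform across the line and excluding such poles.

Consider the Banach space of functions $g(Y,\xi,x)$ that are homogeneous
polynomials of degree $2m$ in $\xi\in V(Y)$, with coefficients bounded and
holomorphic in the disc $|x-1|<3/2$. Put
\begin{equation}\label{L}
(\cL_sg)(Y,\xi,x)=\sum_{a\ge1}(a+x)^{-s}\,
g\Big(Ya,\rho(a)\xi,\frac1{a+x}\Big).
\end{equation}
This is Mayer's operator \cite{Ma} with a non-unitary twist. Operators with
other non-unitary twists are studied in \cite{FP}. The maps $x\mapsto1/(a+x)$
send the disc into $|x-1|\le1$. So, by \eqref{rho}, $\cL_s$ is a holomorphic
family of compact operators for $\re s>2m+1$.

In $\cL_s^n$ the word $w$ has weight $(q_w+xp_w)^{-s}$. If $\re s>s_m$, then
\eqref{gibbs} forces any solution of $\cL_sg=g$ to vanish for $x\in[0,1]$, and
hence everywhere. By the analytic Fredholm theorem, $(1-\cL_s)^{-1}$ is
meromorphic for $\re s>2m+1$.

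\emph{Continuation.} For $s_m<\re s<2m+2$ define
\[
G_s(Y,\xi,x)=\int_\Omega\Phi(Y,\xi;u)\,(u_2+xu_1)^{-s}du .
\]
The integral converges by Lemma \ref{upper}. Divide $\Omega$ into the cones
$B_a\Omega$ and change variables. This gives $G_s=\cL_sG_s+E_s$, where
\[
E_s=\sum_{a\ge1}\int_\Omega
\big[\Phi(Y,\xi;B_au)-\Phi(Ya,\rho(a)\xi;u)\big]\big(u_1+(a+x)u_2\big)^{-s}du .
\]
The two terms in the bracket use two primitives of the same class on $Ya$. Both
have Lipschitz constants at most $Ca\|\xi\|$, so their increments differ by at
most $Ca\|\xi\|\min(1,|u|)$.

Write $u=T(\alpha,1)$, so that $du=T\,dT\,d\alpha$. By Lemma \ref{upper} and
H\"older's inequality, the integral over $\alpha$ of the modulus of the bracket
is at most
\[
C(a\|\xi\|)^{2m}\min\big(T^{2m},\,T^{\mu-\mu/2m}\big).
\]
Hence $E_s$ is holomorphic in the strip
$\max(2m+1,\,s_m-\mu/2m)<\re s<2m+2$. This strip contains the line $\re s=s_m$,
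and $G_s=(1-\cL_s)^{-1}E_s$ is meromorphic in it.

By Lemma \ref{upper}, $\|G_s\|\le C/(s-s_m)$ as $s\downarrow s_m$. By Lemmas
\ref{lower} and \ref{pressure}, $G_s\ge c\|\xi\|^{2m}/(s-s_m)$ for $x\in[0,1]$,
because the convex function $P$ is Lipschitz near $s_m$. So $s_m$ is a simple
pole, and its residue $H$ satisfies
\begin{equation}\label{H}
\cL_{s_m}H=H,\qquad H(Y,\xi,x)\ge c\|\xi\|^{2m}\quad(0\le x\le1).
\end{equation}
This proves the description of $\mu(m)+2$ in Theorem \ref{T2}.

\emph{No other poles on the line.} We adapt the non-lattice argument of renewal
theory \cite{La}. Let $\cL_{s_m+i\omega}g=g\ne0$. The ratio $g/H$ is continuous
on the compact set of triples $(Y,[\xi],x)$, where $[\xi]$ is a real line and
$0\le x\le1$. Normalize $g$ so that $|g/H|\le1$, with $g/H=1$ at some triple
$\chi=(Y,[\xi],x)$. Denote by $\chi w$ its image under a word $w$.

By \eqref{H}, the equation for $g$ expresses $1$ as an average, with positive
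weights, of the numbers $(q_w+xp_w)^{-i\omega}(g/H)(\chi w)$ over $|w|=n$. All
these numbers must equal $1$, that is,
\begin{equation}\label{phase}
(g/H)(\chi w)=(q_w+xp_w)^{i\omega}\quad\text{for every }w .
\end{equation}

Let $w$ be a nonempty word with $Yw=Y$, and let $\Lambda(w)$ be the leading
eigenvalue of $B_w$. The map $\rho(w)$ preserves the rank two lattice of integer
classes in $V(Y)$. Hence $\rho(w)^{12}$ has positive real eigenvalues, and the
triples $\chi w^{12k}$ converge as $k\to\infty$. Taking ratios of consecutive
terms in \eqref{phase}, we get $\Lambda(w)^{12i\omega}=1$.

The surface $Ya$ depends periodically on $a$. So there is a nonempty word $w_0$
with $Yaw_0=Y$ for all $a$ in an arithmetic progression. The trace of $B_{aw_0}$
is $aq_{w_0}+\text{const}$. Along the progression, therefore,
$\ln\Lambda(aw_0)$ tends to infinity while its increments tend to zero. This
forces $\omega=0$.

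\emph{Return to the time variable.} Fix $Y$, $\xi\ne0$ and a word $w$ of length
$n$. The same change of variables shows that
$\int_{B_w\Omega}\Phi(Y,\xi;u)u_2^{-s}du$ differs from
$q_w^{-s}G_s(Yw,\rho(w)\xi,q_{n-1}/q_n)$ by a function holomorphic in the strip.
The part of the integral with $u_2\le1$ is also holomorphic there. The
Wiener--Ikehara theorem gives
\begin{equation}\label{ike}
\int_{B_w\Omega,\ u_2\le T}\Phi\,du\sim\frac{\varrho_w}{s_m}T^{s_m},\qquad
\varrho_w=q_w^{-s_m}H\Big(Yw,\rho(w)\xi,\frac{q_{n-1}}{q_n}\Big)>0 .
\end{equation}
By \eqref{H}, $\varrho_w=\sum_a\varrho_{wa}$. Hence there is a finite measure
$\varrho$ on $(0,1)$ with $\varrho(I_w)=\varrho_w$. It has full support. It has
no atoms, since $\varrho_w\le Cq_w^{2m-s_m}$.

Let $I\subset(0,1)$ be an interval of slopes. Choose finitely many disjoint
short intervals $I_w$ that carry nearly all of the mass of $\varrho$. On each of
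their cones $|u|/u_2$ is nearly constant. The remaining slopes contribute
little, as is seen by subtraction from \eqref{ike} for the empty word. Thus
\[
T^{-s_m}\int_{u\in\Omega,\ u_1/u_2\in I,\ |u|\le T}\Phi\,du\longrightarrow
\frac1{s_m}\int_I(1+\alpha^2)^{-s_m/2}d\varrho(\alpha)>0 .
\]
The other seven octants are images of $\Omega$ under elements of $GL_2(\Z)$, so
they are covered by other choices of $(Y,\xi)$. In polar coordinates we obtain
\[
\int_0^TM_m(t)\,t\,dt\sim\mathcal D_m(J)\,\frac{T^{\mu+2}}{\mu+2},\qquad
0<\mathcal D_m(J)<\infty .
\]
Finally, invariance of area, Minkowski's inequality and Lemma \ref{upper} give
\[
|M_m(t+\tau)^{1/2m}-M_m(t)^{1/2m}|\le M_m(\tau)^{1/2m}\le C(1+\tau)^{\mu/2m}.
\]
Average over $[T,(1+\epsilon)T]$, let $T\to\infty$, and then let
$\epsilon\to0$. This yields \eqref{main} and proves Theorem \ref{T2}. \qed

\section{HALF-SIZE SLITS AND SQUARES}

For $g\in GL_2(\Z)$, let $R(g)$ be the norm of the identity map of $V$ from the
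norm of $X$ to that of $g^{-1}X$. Every $g$ equals some $B_w$ up to signed
permutation matrices on both sides. By Lemma \ref{pressure}, the series
\begin{equation}\label{group}
\sum_gR(g)^{2m}\|g\|^{-s}
\end{equation}
converges if and only if $s>s_m$. The same holds for the sum over any subgroup
of finite index, because a fixed right factor changes $R(g)$ and $\|g\|$ by
bounded ratios.

For squares of side $1/2$ we may take $n=2$ in both twists. The coefficients in
\eqref{twist} are then $3$ and $1$ (compare \cite{Pa}). For slits of length
$1/2$ we may take $n=1$ for $f_h$ and $n=4$ for $f_v$, and the coefficients are
$1$ and $2$. In both cases the two shears freely generate a subgroup of finite
index.

After diagonal conjugations, both shears have off-diagonal entry $2$, and both
actions on homology have off-diagonal entry $2r$, where
\begin{equation}
r^2=1/2\ \text{ (slits)},\qquad r^2=3/4\ \text{ (squares)},\qquad
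\bar r=\sqrt{1-r^2}.
\end{equation}
Up to quarter-turns, the reduced words in the two pairs of matrices are the
transfer matrices of the recursions
\[
Q_{n+1}=2a_{n+1}Q_n-Q_{n-1},\qquad K_{n+1}=2ra_{n+1}K_n-K_{n-1},\qquad
a_j\in\Z\setminus\{0\}.
\]
With $Q_0=1$ and $Q_{-1}=0$, the norm of the first transfer matrix is comparable
to $|Q_n|$.

Put $x=Q_{n-1}/Q_n\in(-1,1)$, $k=K_n$, and $e=(K_{n-1}-rxK_n)/\bar r$. One step
of the recursions multiplies $Q_n$ by $z=2a-x$ and replaces $(x,k,e)$ by
\begin{equation}\label{step}
\hat x=1/z,\qquad \hat k=rzk-\bar re,\qquad \hat e=\bar rk+re/z .
\end{equation}
Below, $\sum_z$ runs over $z=2a-x$ with $a\ne0$. Define
\[
(\mathcal T F)(x,k,e)=\sum_z|z|^{-s}F(\hat x,\hat k,\hat e).
\]
The series \eqref{group} now gives the following criterion:
\begin{equation}\label{crit}
s>s_m\iff\sum_{n\ge0}\mathcal T^n\big[(k^2+e^2)^m\big]<\infty
\ \text{ at $x=0$ for all $k,e$.}
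\end{equation}
We shall also use the telescoping identity
\begin{equation}\label{tel}
\sum_z\frac1{z^2-1}=\frac1{1-x^2}.
\end{equation}

We can now prove the statements of Theorem \ref{T3} about large $m$. Write
$s=2m+1+\kappa$, and let $A(z)$ be the matrix of the map
$(k,e)\mapsto(\hat k,\hat e)/z$. The terms of \eqref{crit} are
\[
|z_1\cdots z_n|^{-1-\kappa}\,|A(z_n)\cdots A(z_1)(k,e)|^{2m}.
\]
We must show that the critical value of $\kappa$ is $(1+o(1))r^{2m}$.

For the lower bound keep only the steps with $|z|>m$. For large $m$ they
preserve the cone $|e|\le2|k|/m$, in which $A(z)$ multiplies $|k|$ by at least
$r-2/m^2$. Moreover $\sum_{|z|>m}|z|^{-1-\kappa}\ge(m+2)^{-\kappa}/\kappa$. So
the series diverges if $(r-2/m^2)^{2m}(m+2)^{-\kappa}\ge\kappa$. For any
$\epsilon\in(0,1)$, this holds at $\kappa=(1-\epsilon)r^{2m}$ when $m$ is large.

For the upper bound, \eqref{step} gives
\[
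\hat k^2+\hat e^2=k^2+e^2+r(z^2-1)\big[rk^2-2\bar rk(e/z)-r(e/z)^2\big].
\]
The bracket is at most $k^2+e^2$. Hence
\begin{equation}\label{contr}
\|A(z)\|^2\le1-(1-r)(1-z^{-2}).
\end{equation}
The entries of $A(z)$ also show that $\|A(z)\|^2\le r^2+2z^{-2}$.

Fix $\epsilon\in(0,1/2)$, take $\kappa=r^{2m}/(1-2\epsilon)$, and put
$\pi(z)=|z|^{-1-\kappa}\|A(z)\|^{2m}\le1$. By \eqref{contr}, the sum of $\pi(z)$
over $2\le|z|\le m$ is $o(1)$. The sum over $|z|>m$ is at most
$(r^2+2/m^2)^m/\kappa=1-2\epsilon+o(1)$.

For $f(x)=1+\epsilon x^2/(1-x^2)$, the identity \eqref{tel} gives
\[
f(x)-\sum_z\pi(z)f(1/z)=1-\epsilon+
\sum_z\Big[\epsilon\,\frac{1-\pi(z)}{z^2-1}-\pi(z)\Big].
\]
When $|z|<2$, \eqref{contr} implies $1/\pi(z)-1\ge m(1-r)(z^2-1)/4$. So that
term of the sum is nonnegative for large $m$. The right side is then at least
$\epsilon/2$, uniformly in $x$. Iterating this inequality at $x=0$ gives
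$\sum_n\sum\pi(z_1)\cdots\pi(z_n)\le2/\epsilon$. Thus \eqref{crit} converges,
and $\mu(m)=2m-1+(1+o(1))r^{2m}$.

\section{ESTIMATES FOR THE SECOND MOMENT}

It remains to bound $\mu(1)$. We put $m=1$, $s=\nu+2$, and apply $\mathcal T$ to
two test functions. Write
\[
S_p(x)=\sum_z|z|^{-p},\qquad
\widetilde S_p(x)=\sum_z\operatorname{sgn}(z)\,|z|^{-p},\qquad
\sigma_p=S_p(0)=2^{1-p}\zeta(p).
\]
The values that we need are, with errors below $10^{-4}$,
\[
\begin{array}{c|cccccccc}
p&1.4&1.6&1.8&3.4&3.6&3.8&5.6&5.8\\ \hline
\sigma_p&2.3536&1.5080&1.0811&0.2157&0.1841&0.1576&0.0422&0.0366
\end{array}
\]

\emph{Lower bounds.} Take $F=k^2/(1+\beta x^2)$, with $\beta>0$ to be chosen.
For $1\le p\le3.62$ and $|u|\le1/2$,
\begin{equation}\label{five}
\tfrac12\big[(1+u)^p+(1-u)^p\big]\le1+5u^2 .
\end{equation}
Indeed, the left side increases with $p$. At $p=3.62$ its Taylor coefficients
are nonnegative, so it suffices to check $u=1/2$, where it is below $2.22$.

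The values of $\hat k$ for the letters $a$ and $-a$ differ by $4rak$. By the
Cauchy--Schwarz inequality, this pair contributes to $\mathcal TF$ at least
\[
\frac{16r^2a^2k^2}{\sum_\pm\big[(2a\pm x)^{\nu+2}+\beta(2a\pm x)^\nu\big]}
\ge\frac{2r^2k^2(2a)^{-\nu}}{(1+\beta u_a)(1+5x^2u_a)},\qquad u_a=(2a)^{-2},
\]
where we used \eqref{five}. The function $1/[(1+\beta u)(1+5x^2u)]$ is convex in
$u\ge0$. The mean of $u_a$ with weights $(2a)^{-\nu}$ is
$\bar u=\sigma_{\nu+2}/\sigma_\nu$. Choosing $\beta=5\bar u$, we obtain from
Jensen's inequality
\begin{equation}
\mathcal TF\ge\frac{r^2\sigma_\nu}{1+5\bar u^2}\,F .
\end{equation}
The factor exceeds $1.12$ for slits at $\nu=1.4$, and it exceeds $1.05$ for
squares at $\nu=1.6$. It stays above $1$ when $\nu$ is slightly increased. By
\eqref{crit}, $\mu(1)>1.4$ for slits and $\mu(1)>1.6$ for squares.

\emph{Upper bounds.} Now let $\nu=1.6$ for slits and $\nu=1.8$ for squares. Take
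\[
F=k^2+b\,\frac{x^2k^2+e^2}{1-x^2}-2d\,xke,\qquad
b=\bar r^2+\frac25,\qquad d=\frac1{5r\bar r}.
\]
In both cases $d^2<b$, so $F\ge0$. It is enough to prove that
$F-\mathcal TF\ge c(k^2+e^2)$. Iteration then shows that \eqref{crit} converges,
which means $\mu(1)<\nu$.

From \eqref{step},
\[
\hat x^2\hat k^2+\hat e^2=k^2+e^2/z^2,\qquad
\hat x\hat k\hat e=r\bar r\,(k^2-e^2/z^2)+(r^2-\bar r^2)\,ke/z .
\]
Put $\psi(z)=(1-z^{-\nu})/(z^2-1)$ and $W(x)=\sum_z\psi(|z|)$. With the help of
\eqref{tel} we find $F-\mathcal TF=A_{11}k^2+2A_{12}ke+A_{22}e^2$, where
\begin{align*}
A_{11}&=1+b(W-1)+\tfrac25S_{\nu+2}-r^2S_\nu,\\
A_{22}&=bW+\tfrac25(S_{\nu+2}-S_{\nu+4})\ \ge\ bW,\\
A_{12}&=r\bar r\,\widetilde S_{\nu+1}+d(r^2-\bar r^2)\widetilde S_{\nu+3}-d\,x .
\end{align*}
By symmetry we may assume $0\le x<1$. We use three estimates.

\begin{enumerate}
\item[(a)] The formula
$\psi(z)=\frac{\nu}{z+1}\int_0^1(1+u(z-1))^{-\nu-1}du$ shows that all even
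derivatives of $\psi$ are positive for $z>1$. By \eqref{tel},
$W(0)\ge1-\frac43\sigma_{\nu+2}$. Hence
\[
W(x)\ge1-\tfrac43\sigma_{\nu+2}+\psi''(2)x^2,\qquad
\psi''(2)=\tfrac{26}{27}-2^{-\nu}
\Big(\tfrac{26}{27}+\tfrac{4\nu}9+\tfrac{\nu(\nu+1)}{12}\Big).
\]
\item[(b)] We have $S_p=\sum_{j\ge0}\binom{p+2j-1}{2j}\sigma_{p+2j}x^{2j}$. For
$j\ge2$, the ratio of the $j$-th coefficients of $S_{\nu+2}$ and $S_\nu$ is at
least
\[
\frac{(\nu+4)(\nu+5)}{4\nu(\nu+1)\zeta(\nu+4)}>1.9>\tfrac52r^2 .
\]
These terms of $\frac25S_{\nu+2}-r^2S_\nu$ are therefore positive, and
\[
\tfrac25S_{\nu+2}-r^2S_\nu\ge\tfrac25\sigma_{\nu+2}-r^2\sigma_\nu+
\Big[\tfrac{(\nu+2)(\nu+3)}5\sigma_{\nu+4}
-\tfrac{r^2\nu(\nu+1)}2\sigma_{\nu+2}\Big]x^2 .
\]
\item[(c)] The odd function $\widetilde S_p$ has nonnegative Taylor
coefficients, and it tends to $1$ as $x\to1$. Hence
$p\,\sigma_{p+1}x\le\widetilde S_p(x)\le x$.
\end{enumerate}

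Substitution of the tabulated values gives
\[
\begin{array}{l|cccc}
&\psi''(2)>&A_{11}\ge&A_{22}\ge&|A_{12}|\le\\ \hline
\text{slits}&0.296&0.09+0.20x^2&0.67&0.17x\\
\text{squares}&0.336&0.11+0.05x^2&0.51&0.28x
\end{array}
\]
In both rows $A_{11}A_{22}-A_{12}^2\ge0.003$ for $0\le x<1$, and the entries
$A_{ij}$ are bounded. The form is thus uniformly positive definite. This
completes the proof of Theorem \ref{T3}. \qed

\section{CONCLUSIONS}

Continued fractions do determine the transport exponents of these billiards, as
Zaslavsky and Edelman proposed. For rational sizes the exponent is fixed by a
sum over all continued fractions, in which chains of long flights raise
$\mu(m)$ strictly above the value $2m-1$ given by a single flight.

Several features of the heuristic picture change. The law $\mu(m)=m\mu(1)$ fails
at large $m$ for scatterers of every size. For rational sizes $\mu(m)$ never
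becomes an affine function of $m$, since $\mu(m)-(2m-1)$ is positive and tends
to zero. For these sizes log-periodic oscillations can occur only in terms of
lower order. Half-size slits and squares have different values of $\mu(1)$, both
below $1.8$.

For $m=1,\dots,4$, the leading expression $2m-1+(3/4)^m$ for squares is about
$1.75$, $3.56$, $5.42$, $7.32$. These numbers are near the values measured in
\cite{ZE}. The comparison is only indicative, because our formula is asymptotic
in $m$ and refers to one size and to a continuous ensemble. For irrational sizes
we have proved the bounds of Theorem \ref{T1}, but not the equality
$\mu_-(m)=\mu_+(m)$. Poincar\'e recurrences and the irrational rhombic billiards
of \cite{ZE} have not been treated here.

\end{document}
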